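\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{intro}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{hyp}{Hypothesis (HL)}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\bt}{\mathbf t}
\newcommand{\dN}{\mathbb N}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Normality of the Thue--Morse sequence along the primes}
\author{Claude}
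\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bt$ be the Thue--Morse sequence and let $p_n$ be the $n$-th prime. Drmota, Mauduit and Rivat conjectured that $n\mapsto\bt(P(p_n))$ is normal for every nonconstant polynomial $P$ with $P(\dN)\subseteq\dN$. We deduce this conjecture, in every degree, from the Hardy--Littlewood prime tuples conjecture with a power-saving error term. Under the same hypothesis, $n\mapsto\bt(\floor{p_n^c})$ is normal for all $c>1$.

Unconditionally, we prove that the latter sequence is normal for all $c>1$ outside a set of Hausdorff dimension zero, and that it contains every finite word for all but countably many $c>1$.

Both results rest on an unconditional structure theorem: the integers can be covered evenly by small multidimensional progressions on which $\bt(P(n))$ is a product of functions, each of which omits one variable.
\end{abstract}
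\maketitle

\section{Introduction}
Let $s(n)$ be the number of ones in the binary expansion of $n$. The Thue--Morse sequence is given by $\bt(n)=s(n)\bmod 2$. A binary sequence is \emph{normal} if, for every $L$, each word of length $L$ occurs in it with frequency $2^{-L}$. The sequence $\bt$ has only $O(L)$ factors of length $L$, so it is very far from normal. Sampling it along a thin arithmetic sequence can change this completely.

\begin{intro}[Drmota, Mauduit and Rivat~\cite{DMR19}; M\"ullner and Spiegelhofer~\cite{MS17}]
The sequence $n\mapsto\bt(\floor{n^c})$ is normal for $c=2$ and for $1<c<3/2$.
\end{intro}

For words of length one, which are the subject of Gelfond's problems~\cite{G68}, more cases are in the literature. Mauduit and Rivat treated the squares~\cite{MR09} and the primes~\cite{MR10}, and Spiegelhofer treated $1<c<2$~\cite{S20} and the cubes~\cite{S23}. For polynomials of higher degree there are results in bases that are large in terms of the degree~\cite{DMR11,Lin26}.

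Drmota, Mauduit and Rivat~\cite{DMR19} conjectured that normality persists along the primes: the sequence $n\mapsto\bt(P(p_n))$ should be normal for every nonconstant polynomial $P$ with $P(\dN)\subseteq\dN$. Two difficulties meet here. The first is that $P(n)$ has many more digits than $n$. The second is that words of length at least two involve \emph{consecutive} primes, for which not even the distribution of $(p_n,p_{n+1})$ modulo $4$ is known. Since Gallagher~\cite{Ga76}, questions of the second kind have been studied by means of the Hardy--Littlewood conjecture. We use the following form of it, in which $\Lambda$ is the von Mangoldt function and
\[
\fS(\cH)=\prod_p\Bigl(1-\frac{|\cH\bmod p|}{p}\Bigr)\Bigl(1-\frac1p\Bigr)^{-|\cH|}.
\]

\begin{hyp}
There is $\delta>0$ such that, for every $K\geq1$ and all sets $\cH$ of $K$ integers in $[0,x^\delta]$,
\[
\sum_{n\leq x}\prod_{h\in\cH}\Lambda(n+h)=\fS(\cH)x+O_K(x^{1-\delta}).
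\]
\end{hyp}

For comparison, Montgomery and Soundararajan~\cite{MoS04} work with the error term $x^{1/2+\varepsilon}$. Our first theorem states that (HL), which makes no mention of digits, implies the whole conjecture.

\begin{intro}\label{thm:1}
Assume \textup{(HL)}. Then $n\mapsto\bt(P(p_n))$ is normal for every nonconstant polynomial $P$ with $P(\dN)\subseteq\dN$, and $n\mapsto\bt(\floor{p_n^c})$ is normal for every real $c>1$.
\end{intro}

We are not able to remove the hypothesis for any given $P$ or $c$. We can show without it that the exponents for which the conclusion fails are extremely rare.

\begin{intro}\label{thm:2}
The following statements hold unconditionally.
\begin{enumerate}[(i)]
\item The set of $c>1$ for which $n\mapsto\bt(\floor{p_n^c})$ is not normal has Hausdorff dimension zero.
\item For all but countably many $c>1$, every finite binary word occurs in this sequence with positive upper density.
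\end{enumerate}
\end{intro}

Hypothesis (HL) implies that the primes are well distributed in all but a proportion $x^{-\delta/3}$ of short progressions. This would make them independent of any sequence having few local patterns. But a short stretch of $\bt(P(n))$ depends on all digits of $P(n)$, and one expects about $x$ different stretches up to $x$. We therefore look for local structure of another kind.

Substitute $n+q(2^{\ell_1}y_1+\cdots+2^{\ell_k}y_k)$ into $P$, where the $y_j$ are small. The digit of index $\ell$ is essentially independent of $y_j$ if the Taylor coefficients $P^{(a)}(n)q^a/a!$ have runs of equal digits around the indices $\ell-\ell_j-\ell_{j_2}-\cdots-\ell_{j_a}$. A suitable $q\leq x^\varepsilon$ produces such runs, but only on a small proportion of the indices. Writing $U=\{\ell_1,\ldots,\ell_k\}$, we thus need a set $G$ such that $G+U$ contains every index, while $G$, $G-U$, $G-U-U,\ldots$ are all small. Such sets exist. This is a variant of a phenomenon found by Haight~\cite{H73} and Ruzsa~\cite{R16}, and it is the reason why our method works in every degree.

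Once each digit omits one variable, the Cauchy--Schwarz inequality removes all digits. What remains is a box norm of the primes, which (HL) controls. The removal of digits by differencing goes back to Mauduit and Rivat~\cite{MR09,MR10}. The use of Diophantine approximation for this purpose comes from~\cite{MS17}, and its iteration, ending in a Gowers norm, from~\cite{S20}. We handle small prime factors by the $W$-trick of Green and Tao~\cite{GT08}. For Theorem~\ref{thm:2} we replace the primes by a sifted set, for which no hypothesis is needed. On this set distinct exponents give almost orthogonal sequences, so only boundedly many of them can be biased along the primes at any one scale.

\begin{notation}
We write $\e(y)=\exp(2\pi iy)$, $\norm y=\dist(y,\dZ)$, and $\tau(y)=(-1)^{s(\floor y)}$ for real $y\geq0$. The letter $p$ denotes a prime, $n\sim x$ means $x<n\leq2x$, and $\E$ denotes an average. For a function $g$ and a finite set $\cH$ we put $g_\cH(n)=\prod_{h\in\cH}g(n+h)$. Let $\Lambda'$ be the restriction of $\Lambda$ to the primes, and let $V(z)=\prod_{p\leq z}(1-1/p)$. We set $\Lambda_z(n)=1/V(z)$ if $n$ has no prime factor $p\leq z$, and $\Lambda_z(n)=0$ otherwise. For a set $U$ of reals, $U^{[a]}$ is the sumset of $a$ copies of $U$, with $U^{[0]}=\{0\}$. We may assume that $\delta\leq1/4$ in (HL). In unconditional statements we set $\delta=1/4$.
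\end{notation}

\section{Results and overall structure of the proofs}
From now on $x$ tends to infinity along some sequence. A \emph{test sequence} is a function $g$ of one of the following two kinds.
\begin{enumerate}[(A)]
\item $g(n)=\tau(f(n))$, where $f$ is a fixed nonconstant polynomial with $f(\dN)\subseteq\dN$, or $f(y)=y^c$ with a fixed non-integer $c>1$.
\item $g(n)=\tau(n^c)\tau(n^{c'})$, where $c$ and $c'$ depend on $x$, converge to the same non-integer $c_0>1$, and satisfy $|c-c'|\geq\exp(-\sqrt{\log x})$.
\end{enumerate}
Constants may depend on $f$ or on $c_0$, but not otherwise on $c$ and $c'$. We put $q_*=(\deg f)!$ in the polynomial case and $q_*=1$ in the other cases.

Both theorems follow from an estimate for correlations over short tuples. Fix $K\geq1$, $C\geq1$ and a nonempty set $S\subseteq\{1,\ldots,K\}$. For a function $\lambda$ on $\dN$ define
\[
\Sigma(\lambda)=\frac1{x(\log x)^{K-1}}
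\sum_{\substack{n_1\sim x\\n_1<\cdots<n_K\leq n_1+C\log x}}
\prod_{i=1}^K\lambda(n_i)\prod_{i\in S}g(n_i).
\]

\begin{theorem}\label{thm:corr}
Let $g$ be a test sequence.
\begin{enumerate}[(a)]
\item If \textup{(HL)} holds, then $\Sigma(\Lambda')=o(1)$.
\item There is $\gamma>0$ such that $\limsup|\Sigma(\Lambda_{x^{1/u}})|\ll\exp(-\gamma u)$ for all fixed $u\geq1/\gamma$, with an implied constant independent of $u$.
\end{enumerate}
\end{theorem}

The proof has three ingredients. The first is the structure theorem. A \emph{cylinder product} on $\{0,\ldots,Y-1\}^k$ is a product $\Pi$ of $k$ real functions bounded by $1$, the $j$-th of which does not depend on $y_j$.

\begin{prop}\label{prp:box}
Let $g$ be a test sequence, $K\geq1$ and $0<\vartheta<1$. There is $\delta_1\in(0,(1-\vartheta)/4)$ such that for every $\varepsilon\in(0,\delta_1]$ there exist $k\geq2$ and $\eta,\eta'>0$ with the following property.

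Put $Q=x^\vartheta$ and $Y=\lceil x^\eta\rceil$, where $x$ is large, and let $\cH$ be a set of at most $K$ integers in $[0,(\log x)^2]$. Then there are a linear form
\[
z(y)=2^{\ell_1}y_1+\cdots+2^{\ell_k}y_k,\qquad \ell_j\in\dN,\quad z(Y,\ldots,Y)\leq x^{\min(\vartheta,1-\vartheta)/2},
\]
weights $0\leq\Omega(n,q)\leq x^\varepsilon$, and a set $\cE$ of $O(x^{1-\eta'})$ integers, such that the following statements hold, with $y$ ranging over $\{0,\ldots,Y-1\}^k$.
\begin{enumerate}[(i)]
\item If $\cQ$ is the intersection of $(Q,2Q]$ with a residue class of modulus at most $x^{\delta_1}$, then for every $y$
\[
\E_{n\sim x}\bigl|\E_{q\in\cQ}\,\Omega(n-qz(y),q)-1\bigr|\ll x^{-\delta_1}.
\]
\item If $n\sim x$, $q\sim Q$, $q_*\mid q$ and $\Omega(n,q)\neq0$, there is a cylinder product $\Pi_{n,q}$ such that
\[
g_\cH(n+qz(y))=\Pi_{n,q}(y)\qquad\text{whenever }n+qz(y)\notin\cE.
\]
\end{enumerate}

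\emph{Variant.} Suppose that $g$ does not come from a linear polynomial, that $\cH=\{0,h\}$ with $h\geq1$ fixed, and that $\vartheta$ is close enough to $1$. Then the same statement holds with $\Pi_{n,q}(y)$ replaced by
\begin{equation}\label{eq:variant}
\tau\bigl((A+y_1+\cdots+y_k)\bmod2^m\bigr)\,\Pi_{n,q}(y),
\end{equation}
where $A=A(n)$ and $m$ are integers and $2^m\geq2kY$.
\end{prop}

Part (i) says that the boxes, counted with the weights $\Omega$, cover $(x,2x]$ evenly. The boxes that cross an endpoint have total weight $O(x^{\varepsilon-(1-\vartheta)/2})$. Hence, if $|F|\leq(\log x)^{O(1)}$ and $\cQ$ consists of multiples of $q_*$, we obtain
\begin{equation}\label{eq:cover}
\E_{n\sim x}F(n)g_\cH(n)=\E_{n\sim x}\E_{q\in\cQ}\,\Omega(n,q)\,\E_yF(n+qz(y))\Pi_{n,q}(y)+o(1).
\end{equation}
The same formula holds for the variant, and this yields our second ingredient.

\begin{prop}\label{prp:local}
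Let $g$ be a test sequence and let $\varpi$ be a fixed periodic function. Then
\[
\lim_{H\to\infty}\limsup_{x\to\infty}\,\E_{n\sim x}\bigl|\E_{0\leq h<H}\,\varpi(n+h)g(n+h)\bigr|=0.
\]
\end{prop}

The third ingredient is the only one that concerns primes. Put
\[
\fS(\cK;a)=\prod_{p\mid a}\Bigl(1-\frac1p\Bigr)^{-|\cK|}\prod_{p\nmid a}\Bigl(1-\frac{|\cK\bmod p|}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-|\cK|}.
\]

\begin{prop}\label{prp:short}
Fix $K\geq1$ and $\eta>0$. Let $a\geq1$ and $M\geq x^\eta$ be integers with $aM\leq x^{\delta/2}$, and let $\cK$ be a set of at most $K$ integers in $[0,x^{\delta/2}]$. Consider the integers $n\sim x$ such that $(n+h,a)=1$ for all $h\in\cK$, and the relation
\begin{equation}\label{eq:short}
\E_{0\leq m<M}\,\lambda_\cK(n+am)=(1+O(\kappa))\,\fS(\cK;a)+O(1/\log x).
\end{equation}
\begin{enumerate}[(a)]
\item Under \textup{(HL)}, it holds with $\lambda=\Lambda'$ and $\kappa=0$ for all but $O(x^{1-\delta/3})$ of these $n$.
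\item For fixed $u\geq1/\eta$ and large $x$, it holds with $\lambda=\Lambda_{x^{1/u}}$ and $\kappa=\exp(-\eta u)$ for all of these $n$.
\end{enumerate}
\end{prop}

It matters that the exponent $\delta/3$ does not depend on $K$ and $\eta$. This lets us absorb the weights $\Omega$, however large $k$ turns out to be.

Section~\ref{sec:lem} contains four lemmas. In Section~\ref{sec:red} we derive all three theorems from the propositions, which are then proved in Sections~\ref{sec:box}--\ref{sec:short}.

\section{Lemmas}\label{sec:lem}
We first recall two standard forms of Weyl's inequality; see~\cite[Proposition~4.3 and Lemma~4.5]{GT12}.

\begin{lem}\label{lem:weyl}
For every $d$ there is $C_d$ with the following property. Let $\psi(q)=\sum_{a\leq d}\alpha_aq^a$ be a real polynomial and let $0<\kappa<1/2$.
\begin{enumerate}[(i)]
\item If $|\sum_{1\leq q\leq N}\e(\psi(q))|\geq\kappa N$, there is a positive integer $r\leq\kappa^{-C_d}$ with $\norm{r\alpha_a}\leq\kappa^{-C_d}N^{-a}$ for $1\leq a\leq d$.
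\item If $\norm{\psi(q)}\leq\Delta\leq\kappa/4$ for at least $\kappa N$ integers $q\in[1,N]$, the same holds with the bound $\Delta\kappa^{-C_d}N^{-a}$.
\end{enumerate}
\end{lem}

The next lemma shows that the phases we shall meet are rarely close to integers.

\begin{lem}\label{lem:far}
Let $\beta>0$, and let $\psi$ and $B$ be as in one of the following two cases.
\begin{enumerate}[(a)]
\item $\psi$ is a real polynomial of degree $D=O(1)$, possibly constant, whose leading coefficient is rational with exact denominator $R\geq x^\beta$. Put $B=x^D/R$.
\item $\psi(y)=\sum_{i=1}^Jb_i(y/x)^{\theta_i}$, where $J=O(1)$, $\theta_i=O(1)$, $\norm{\theta_i}\gg1$, and the $\theta_i$ are $\exp(-\sqrt{\log x})$-separated. Put $B=\max|b_i|$ and assume that $0<B\leq x^{O(1)}$.
\end{enumerate}
Then $\norm{\psi(n)}>x^{-\beta}\min(1,B)$ for all but $O(x^{1-\beta'})$ integers $n\in[x,4x]$. Here $\beta'>0$ depends only on $\beta$ and on the constants in the hypotheses.
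\end{lem}
\begin{proof}
Case (a) is clear if $D=0$. If $D\geq1$ and there are more than $x^{1-\beta'}$ exceptions, Lemma~\ref{lem:weyl}(ii) gives $r\leq x^{O(\beta')}$ such that $r$ times the leading coefficient is within $x^{-\beta+O(\beta')}/R$ of an integer. For small $\beta'$ this forces $R\mid r$, which is impossible.

In case (b), fix $j\geq1$. The function $t\mapsto x^j\psi^{(j)}(x\exp t)$ is a sum of $J$ real exponentials whose largest coefficient has size $\asymp B$. By inverting a Vandermonde matrix, we see that at each $t\in[0,\log4]$ one of its derivatives of order less than $J$ has size at least $Bx^{-o(1)}$. Each of these derivatives takes any given value at most $J$ times. Moreover, a function whose $m$-th derivative has size at least $1$ on an interval is smaller than $\Delta$ in absolute value only on a subset of measure $O(\Delta^{1/m})$. Consequently, for fixed $\alpha>0$,
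\begin{equation}\label{eq:deriv}
Bx^{-j-\alpha}\leq|\psi^{(j)}(y)|\ll Bx^{-j}
\end{equation}
on $[x,4x]$, outside $O(1)$ intervals of total length $O(x^{1-\alpha/J})$.

If $B\leq x^{1/2}$, take $j=1$ and $\alpha=\beta/2$. The remaining intervals contain
\[
\ll(B+1)\bigl(x^{1+\alpha-\beta}\min(1,B)/B+1\bigr)\ll x^{1-\beta/2}+x^{1/2}
\]
exceptions. If $B>x^{1/2}$, choose $j\geq2$ with $x^{-3/2}<Bx^{-j}\leq x^{-1/2}$, and take $\alpha$ small. By \eqref{eq:deriv}, van der Corput's $j$-th derivative test~\cite[Theorem~5.13]{T86} saves a fixed power of $x$ in $\sum_n\e(m\psi(n))$ on the remaining intervals, for $1\leq m\leq x^{1/4}$. The Erd\H os--Tur\'an inequality completes the proof.
\end{proof}

We now construct the sets described in the introduction.

\begin{lem}\label{lem:cover}
Let $d\geq1$ and $0<\sigma<1$, let $I$ be a compact interval, and let $Z\subset\dR$ be finite. There is $\delta_0>0$ such that for every $\varepsilon>0$ there are a finite set $U\subset(0,\sigma)$ and a finite union $G$ of open intervals, contained in $I+(-\sigma,\sigma)$, with the following properties.
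\begin{enumerate}[(i)]
\item For every $y\in I$ there are at least two $u\in U$ with $y-u\in G$.
\item The set $G^*=\bigcup_{0\leq a<d}(G-U^{[a]})$ has measure less than $\varepsilon$ and distance at least $\delta_0$ from $Z$.
\item The differences $u-u'$, where $u\neq u'$ lie in $U$, are pairwise distinct.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z'$ be $Z$ or $\dZ$. We claim that there are a finite set $W$ of rationals in $(0,\sigma/2)$ and a number $\rho>0$ such that, with $E=\bigcup_{a<d}(Z'+W^{[a]})$,
\begin{equation}\label{eq:step}
\text{for every }y\in\dR\text{ there is }v\in W\text{ with }\dist(y-v,E)>\rho.
\end{equation}
First take for $W$ any $d+1$ reals in $(0,\sigma/2)$ that are linearly independent over $\mathbb Q$ modulo the span of $Z'$. Suppose that $y-W\subseteq E$. Then, modulo this span, $y$ is a sum of at most $d$ elements of $W$, and every element of $W$ occurs in this sum. That is impossible. Since $E$ is finite, or discrete and periodic, compactness gives \eqref{eq:step} for some $\rho$. A small perturbation makes $W$ rational at the cost of halving $\rho$.

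Let $(W_0,E_0)$ belong to $Z$ and let $(W,E)$ belong to $\dZ$, with a common $\rho$. Choose an integer $b>8d/\rho$, $b\geq 4$, that is a multiple of all denominators in $W_0$ and $W$. For $1\leq j\leq J$ put $W_j=b^{-j}W$ and $E_j=b^{-j}E$, and define
\[
U=W_0+\cdots+W_J,\qquad
G=\bigl\{y\in I+(-\sigma,\sigma):\dist(y,E_j)>b^{-j}\rho/2\text{ for }0\leq j\leq J\bigr\}.
\]
The elements of $W_{j+1}+\cdots+W_J$ are at most $b^{-j}\rho/(4d)$. Given $y\in I$, use \eqref{eq:step} to choose $v_0,v_1,\ldots$ in turn, with $v_j\in W_j$ and $\dist(y-v_0-\cdots-v_j,E_j)>b^{-j}\rho$. Then $y-\sum v_j\in G$. Thus $I\subseteq G+U$.

Now let $y\in G$ and $a<d$. Every element of $y-W_j^{[a]}$ has distance more than $b^{-j}\rho/2$ from $Z$ if $j=0$, and from $b^{-j}\dZ$ if $j\geq1$. The sets $W_i$ with $i<j$ lie in $b^{-j}\dZ$, and the sets with $i>j$ contribute at most $b^{-j}\rho/4$ to an element of $U^{[a]}$. Hence $G^*$ has distance at least $\rho/4$ from $Z$, and at least $b^{-j}\rho/4$ from $b^{-j}\dZ$ for $1\leq j\leq J$. The last condition forbids the digit $0$ at $J$ places of the base-$b$ expansion. So $G^*$ has measure $O((1-1/b)^J)$, which is less than $\varepsilon$ for large $J$.

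Finally, replace each element of $U$ by two generic reals close to it. As $G$ is a finite union of open intervals and $I$ is compact, we obtain (i)--(iii) with $\delta_0=\rho/5$.
\end{proof}

\begin{lem}\label{lem:cs}
Let $k\geq2$ and let $\Pi$ be a cylinder product on $\{0,\ldots,Y-1\}^k$.
\begin{enumerate}[(i)]
\item For every real function $F$, writing $y^\omega=(y_1^{\omega_1},\ldots,y_k^{\omega_k})$, we have
\[
|\E_yF(y)\Pi(y)|^{2^k}\leq\E_{y^0,y^1}\prod_{\omega\in\{0,1\}^k}F(y^\omega).
\]
\item The mean value of \eqref{eq:variant} over $y$ tends to $0$ as $Y\to\infty$, uniformly in the cylinder product, in $A$, and in $m$ with $2^m\geq2kY$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from $k$ applications of the Cauchy--Schwarz inequality. For (ii), let $N$ be the power of two in $[kY,2kY)$. The numbers $A+\sum y_j$ lie in two consecutive blocks $[iN,(i+1)N)$. On each of them $\tau(n\bmod2^m)=\pm\tau(n\bmod N)$, with a constant sign. We treat the blocks separately, work in $\dZ/4N\dZ$, and absorb the conditions $0\leq y_j<Y$ into $\Pi$. Then (i) bounds the mean value by a constant times the Gowers norm $\norm\tau_{U^k[N]}$. This norm is $O(N^{-c_k})$ for some $c_k>0$, by a theorem of Konieczny~\cite{K19}.
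\end{proof}

\section{Reduction of the problem}\label{sec:red}
\subsection{Reducing Theorem~\ref{thm:corr} to the three propositions}\label{sec:transfer}
Apply Proposition~\ref{prp:box} with $\vartheta=\delta/4$ and $\varepsilon=\min(\delta,\delta_1)/10$. This fixes $k$ and $\eta$. In case (a) let $\lambda=\Lambda'$, $\kappa=0$ and $u=2$. In case (b) let $u\geq2/\eta$, $\lambda=\Lambda_{x^{1/u}}$ and $\kappa=\exp(-\eta u/2)$. Let $w$ be a large fixed number. We shall prove that
\begin{equation}\label{eq:goal}
\Sigma(\Lambda_w)=o(1)\qquad\text{and}\qquad
\limsup|\Sigma(\lambda)-\Sigma(\Lambda_w)|\ll(\kappa+1/w)^{1/2^k},
\end{equation}
with an implied constant independent of $w$ and $u$. The theorem follows on letting $w\to\infty$.

For the first claim, choose $i\in S$ and fix all variables except $n_i$. Then $n_i$ runs through an interval. The sum of $\Lambda_wg$ over this interval is, in absolute value, at most $O_w(H)$ plus the sum of $|\E_{h<H}(\Lambda_wg)(n_i+h)|$. Summing over the other variables gives
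\[
\Sigma(\Lambda_w)\ll_w\E_{n\sim x}\bigl|\E_{h<H}(\Lambda_wg)(n+h)\bigr|+H/\log x.
\]
Now Proposition~\ref{prp:local} applies.

For the second claim, let $\cH=\{0=h_1<\cdots<h_K\}$ run through the sets with $h_K\leq C\log x$. Put
\[
\cH'=\{h_i:i\in S\},\qquad R=(\Lambda_w)_\cH,\qquad F=\lambda_\cH-R.
\]
We have to bound $\E_\cH|\E_{n\sim x}F(n)g_{\cH'}(n)|$. Let $w'=\log x/\sqrt{\log\log x}$. We use \eqref{eq:cover} for $\cH'$, with $\cQ$ defined by
\[
q\equiv0\bmod q_*\prod_{p\leq w}p,\qquad q\equiv1\bmod p\quad(w<p\leq w').
\]
The modulus of this class is $x^{o(1)}$. For $q\in\cQ$ the function $R$ is constant on each box, and
\begin{equation}\label{eq:q}
\sum_{p\mid q,\ p>w}\frac1p\ll\frac{\log x}{w'\log w'}=o(1).
\end{equation}

We first discard the pairs $(n,q)$ for which some prime divides both $q$ and $\prod_{h\in\cH}(n+h)$. For $P\geq w'$, the $\Omega$-weighted proportion of pairs having such a common prime $p>P$ is
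\begin{equation}\label{eq:common}
\ll\sum_{P<p\leq x^{2\varepsilon}}\frac1p\Bigl(\frac1p+x^{-\delta_1}\Bigr)+x^{\varepsilon+o(1)}\sum_{p>x^{2\varepsilon}}\frac1{p^2}\ll\frac1P+x^{-\varepsilon/2}.
\end{equation}
Here we used Proposition~\ref{prp:box}(i), with $y=0$, for the multiples of $p$ in $\cQ$. If there is a common prime $p\leq w$, then $F$ vanishes on the box. If there is one in $(w',x^{1/u}]$, then $F=-R=O_w(1)$ on the box. In every case $F\ll(\log x)^K$. By \eqref{eq:common} with $P=w'$ and with $P=x^{1/u}$, the discarded pairs contribute $o(1)$.

For the remaining pairs we have $R(n)=V(w)^{-K}$. By Lemma~\ref{lem:cs}(i), the $2^k$-th power of the inner average in \eqref{eq:cover} is at most
\begin{equation}\label{eq:B}
B(n,q)=\sum_{T\subseteq\{0,1\}^k}(-R(n))^{2^k-|T|}\,\E_{y^0,y^1}\prod_{\omega\in T}\lambda_\cH(n+qz(y^\omega)).
\end{equation}
Replace $(y_1^0,y_1^1)$ by $(y_1^0+m,y_1^1+m)$ and average over $m<M=\lceil\sqrt Y\rceil$. This changes $B(n,q)$ by $o(1)$. At the same cost we may omit those $(y^0,y^1)$ for which two of the numbers $h+qz(y^\omega)$ coincide. The average over $m$ then has the form \eqref{eq:short}, with
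\[
a=q2^{\ell_1},\qquad\cK=\{h+qz(y^\omega):h\in\cH,\ \omega\in T\}.
\]
We apply Proposition~\ref{prp:short}, with $2^kK$ and $\eta/2$ in place of $K$ and $\eta$. Its exceptional values of $n$ contribute $O(x^{\varepsilon-\delta/3+o(1)})$ to the $\Omega$-weighted mean of $B$.

It remains to evaluate the singular series. Let $\Delta$ be the product of the differences between the numbers $h+qz(y^\omega)$, and let $\Delta_\cH$ be the product of the differences within $\cH$. For a large constant $C_1$ put
\[
D=\prod_{p\mid\Delta,\ p\nmid q}(1+C_1/p),\qquad D_\cH=\prod_{p\mid\Delta_\cH,\ p>w}(1+C_1/p).
\]
For $p>w$ the local factor of $\fS(\cK;a)$ is $1+O(1/p)$, and it is $1+O(1/p^2)$ unless $p\mid q\Delta$. By \eqref{eq:q}, for large $x$,
\[
\fS(\cK;a)=R(n)^{|T|}\bigl(1+O(D-1+D/w)\bigr).
\]
If $(r,q)=1$, then $r$ is odd, and a difference belonging to two distinct $\omega$ is divisible by $r$ for a proportion at most $1/r+1/Y$ of the $(y^0,y^1)$. We separate these differences by H\"older's inequality and expand each product as a sum over divisors. This gives $\E_{y^0,y^1}D\leq D_\cH(1+O(1/w))$ for large $x$. The main terms in \eqref{eq:B} cancel. Hence
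\[
B(n,q)\ll R(n)^{2^k}\bigl(D_\cH-1+(\kappa+1/w)D_\cH\bigr),
\]
up to an error whose $\Omega$-weighted mean is $o(1)$. Using Proposition~\ref{prp:box}(i) once more, we get
\[
|\E_{n\sim x}F(n)g_{\cH'}(n)|\ll\bigl(\E_{n\sim x}R(n)\bigr)\bigl(D_\cH-1+(\kappa+1/w)D_\cH\bigr)^{1/2^k}+o(1).
\]
A given $r$ divides $h_i-h_j$ for a proportion $O(1/r)$ of the sets $\cH$. The same expansion therefore shows that $\E_\cH D_\cH=1+O(1/w)$ and $\E_\cH(\E_{n\sim x}R(n))^2\ll1$. H\"older's inequality now yields \eqref{eq:goal}.\qed

\begin{rem}
The argument also applies to a fixed set $\cH$, since then $D_\cH=1$ for large $w$. For example, (HL) implies that $s(P(p))$ is even for asymptotically half of the primes $p$ such that $p+2$ is prime.
\end{rem}

\subsection{Proving Theorem~\ref{thm:1} from Theorem~\ref{thm:corr}}
For $L\geq1$ and a nonempty set $S\subseteq\{0,\ldots,L-1\}$ put
\[
b_S(g,x)=\frac{\log x}x\sum_{p_n\sim x}\prod_{\ell\in S}g(p_{n+\ell}).
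\]
The sequence $g(p_n)$ is normal if all these quantities tend to $0$. We call $n$ \emph{close} if $p_{n+L-1}-p_n\leq C\log x$. Since these differences sum to $O(Lx)$, the other $n$ contribute $O(L/C)$ to $b_S(g,x)$.

We write the contribution of the close $n$ as a sum over primes $n_1<\cdots<n_L\leq n_1+C\log x$, subject to the condition that the number $N$ of further primes between $n_1$ and $n_L$ is zero. We detect this condition by
\[
\Bigl|\mathbf 1_{N=0}-\sum_{j<J}(-1)^j\binom Nj\Bigr|\leq\binom NJ.
\]
Consider a fixed $j$, and split its term according to the order of the $L+j$ primes involved. Up to $o(1)$, each part is a sum $\Sigma(\Lambda')$ with $K=L+j$, and so it is $o(1)$.

For the error term we use Gallagher's theorem~\cite{Ga76} that $\fS$ has mean value $1$ over the tuples in a long interval. Together with (HL), it bounds the error by
\[
\binom{L+J}L\frac{C^{L+J-1}}{(L+J-1)!}+o(1).
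\]
We let $x\to\infty$, then $J\to\infty$, and finally $C\to\infty$.\qed

\subsection{Proving Theorem~\ref{thm:2} from Theorem~\ref{thm:corr}}
Write $g^c(n)=\tau(n^c)$. Fix $L$, a number $\epsilon>0$, and a compact set $\mathcal C\subset(1,\infty)\setminus\dZ$. Call $c\in\mathcal C$ \emph{bad at} $x$ if $|b_S(g^c,x)|>\epsilon$ for some $S$. We claim that
\begin{equation}\label{eq:few}
\text{an $\exp(-\sqrt{\log x})$-separated set of exponents that are bad at $x$ has $O(1)$ elements.}
\end{equation}

Suppose not. By compactness there are $c_0\in\mathcal C$, a set $S$ and a sequence of $x$ such that, for any fixed $J$, we can find separated exponents $c_1,\ldots,c_J$ tending to $c_0$ and signs $\sigma_i$ with $\sigma_ib_S(g^{c_i},x)>\epsilon$. Choose $C$ so large that the $n$ which are not close contribute at most $\epsilon/2$. The Cauchy--Schwarz inequality gives
\[
\epsilon^2\ll\frac{\log x}x\sum_{\substack{p_n\sim x\\n\text{ close}}}\Bigl|\frac1J\sum_{i\leq J}\sigma_i\prod_{\ell\in S}g^{c_i}(p_{n+\ell})\Bigr|^2.
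\]
We enlarge the sum to all tuples $n_1<\cdots<n_L\leq n_1+C\log x$, $n_1\sim x$, of integers without prime factors up to $x^{1/u}$. By the upper bound sieve there are $O(u^Lx/\log x)$ such tuples. Now expand the square. For $i\neq j$ the product $g^{c_i}g^{c_j}$ is a test sequence of kind (B). Since $V(x^{1/u})\ll u/\log x$, Theorem~\ref{thm:corr}(b) gives
\[
\epsilon^2\ll u^L\bigl(1/J+\exp(-\gamma u)\bigr),
\]
where $\gamma$ and the implied constant are independent of $u$ and $J$. This is false if we choose first $u$ and then $J$ large. So \eqref{eq:few} holds.

Let $x_j=(1+\epsilon/10)^j$. By the prime number theorem, an exponent $c\in\mathcal C$ with $\limsup|b_S(g^c,x)|>2\epsilon$ is bad at infinitely many $x_j$. By \eqref{eq:few}, the exponents that are bad at $x_j$ are covered by $O(1)$ intervals of length $2\exp(-\sqrt{\log x_j})$. The $\alpha$-th powers of these lengths have a finite sum for every $\alpha>0$. Taking a countable union over $L$, $\epsilon$ and $\mathcal C$ proves (i).

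Any fixed finite set of exponents is separated for large $x$. So \eqref{eq:few} also shows that only finitely many $c\in\mathcal C$ are bad at all large $x$. Outside a countable set of exponents we thus have $\liminf_x\max_S|b_S(g^c,x)|=0$ for every $L$. Along a sequence of $x$, each word of length $L$ then occupies a proportion $2^{-L}+o(1)$ of the positions $n$ with $p_n\sim x$. This proves (ii).\qed

\section{Proof of Proposition~\ref{prp:box}}\label{sec:box}
We prove the proposition and its variant together. Put $\nu=\log_2x$.

\subsection{Choice of the parameters}
The function $g_\cH$ is a product of at most $2K$ factors $\tau(\Phi(n))$, where $\Phi(n)$ is $f(n+h)$, $(n+h)^c$ or $(n+h)^{c'}$. We choose basic functions $\phi_1,\ldots,\phi_t$ as follows.
\begin{itemize}
\item In the polynomial case we take $\binom yi$ for $1\leq i\leq\deg f$. For the variant we take instead the two functions $f$ and $\phi_*(y)=f(y+h)-f(y)$.
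\item In the other cases we take $\binom cby^{c-b}$ for $0\leq b\leq b_0$, and in case (B) also $\binom{c'}by^{c'-b}$. Here $b_0$ is a fixed integer exceeding $c+2$ and $c'+2$. For the variant we replace $cy^{c-1}$ by $\phi_*(y)=hcy^{c-1}$.
\end{itemize}
On $[x,3x]$, each $\Phi$ is a linear combination of the $\phi_i$ with integer coefficients of size $x^{o(1)}$, up to a constant and an error $O(1/x)$. In the variant, $\phi_*$ occurs in exactly one factor $\Phi_*$, with coefficient $1$.

Let $\theta_i$ be the degree of $\phi_i$, or the limit of its exponent, and let $\theta=\max\theta_i$. Fix an integer $d\geq\theta$ with $\theta-(d+1)(1-\vartheta)/2<-2$. For $1\leq a\leq d$ put
\[
c_{i,a}(n,q)=\phi_i^{(a)}(n)q^a/a!,\qquad\zeta_{i,a}=\theta_i-a(1-\vartheta).
\]
We ignore the pairs $(i,a)$ for which $c_{i,a}$ vanishes identically. For $n\asymp x$ and $q\sim Q$ we have $|c_{i,a}|\leq x^{\zeta_{i,a}+o(1)}$. In the polynomial case, $c_{i,a}$ is an integer when $q_*\mid q$.

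Let $Z$ consist of $0$ and the numbers $\zeta_{i,a}$. In the variant we have $\zeta_{*,1}>0$, since $\vartheta$ is close to $1$, and we fix $u_0\in(0,\zeta_{*,1})\setminus Z$. Choose $\sigma>0$ with
\[
4\sigma<\min(\vartheta,1-\vartheta),\qquad 2d\sigma<1,\qquad 2d\sigma<\dist(u_0,Z).
\]
Here and below, anything that involves $u_0$ is needed only for the variant. Let $\delta_0<\dist(u_0,Z)/2$ be given by Lemma~\ref{lem:cover} for $I=[0,\theta+1]$. The constant $\delta_1$ will depend only on the data chosen so far.

Given $\varepsilon$, take $U=\{u_1,\ldots,u_k\}$ and $G$ from Lemma~\ref{lem:cover}, with $G^*$ of measure less than $\varepsilon/(2td)$. Put $\ell_j=\floor{u_j\nu}$ for $0\leq j\leq k$, and
\[
\Gamma=\overline{G^*}\cup\bigcup_{1\leq a\leq d}\bigl(u_0-U^{[a]}\bigr).
\]
This is a finite union of closed intervals and points. It lies in $[-1/2,\infty)$ and has distance at least $\delta_0$ from $Z$. Let $\rho>0$ be small in terms of all these data, and put $\eta=\rho/(4d+8)$. Then $z(y)$ has the required size.

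\subsection{The weights}
Multiply the components of the $4\rho$-neighbourhood of $\Gamma$ by $\nu$ and round their endpoints. We obtain intervals $[\alpha,\beta]$ with integer endpoints, which we call \emph{blocks}. They are more than $2\eta\nu$ apart. A block is \emph{active} for $(i,a)$ if it lies below $\zeta_{i,a}\nu$ and, in the polynomial case, above $0$.

For each block let $\chi_{\alpha,\beta}\geq0$ be a $1$-periodic function of mean $1$, supported on $\norm y\leq2^{\alpha-\beta}$, and obtained by scaling a fixed smooth bump function. In the variant put
\[
T_{*,1}=T=\sum_{j=1}^k2^{\ell_0-\ell_j}.
\]
In all other cases put $T_{i,a}=0$. Define
\[
\Omega(n,q)=\prod_{i,a}\ \prod_{[\alpha,\beta]\text{ active}}\chi_{\alpha,\beta}\Bigl(\frac{c_{i,a}(n,q)-T_{i,a}}{2^\beta}\Bigr).
\]
Since $\Gamma$ has measure less than $\varepsilon/(2td)$ and $\rho$ is small, we have $\Omega\leq x^\varepsilon$.

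Suppose that $\Omega(n,q)\neq0$ and $q_*\mid q$. Then $\norm{(c_{i,a}-T_{i,a})/2^\beta}\leq2^{\alpha-\beta}$ for \emph{every} block. Indeed, for an inactive block either $|c_{i,a}-T_{i,a}|\leq2^\alpha$, or $\beta<0$ and $c_{i,a}-T_{i,a}$ is an integer. It follows that
\begin{equation}\label{eq:gap}
\bigl\lVert(c_{i,a}-T_{i,a})/2^\ell\bigr\rVert\leq x^{-\rho}\qquad\text{for all integers $\ell$ with }\dist(\ell/\nu,\Gamma)\leq2\rho.
\end{equation}

\subsection{Proof of (i)}
We expand each $\chi_{\alpha,\beta}$ in a Fourier series. Its coefficients are bounded by $1$, and the frequencies $|m|>2^{\beta-\alpha}x^\eta$ may be omitted with a total error $O(1/x)$ in $\Omega$. The constant term of the product is $1$. There are at most $x^\varepsilon$ further terms, each a bounded multiple of
\[
\e\Bigl(\sum_{i,a}\xi_{i,a}c_{i,a}(n,q)\Bigr),\qquad\xi_{i,a}=\sum_{[\alpha,\beta]\text{ active}}m_{i,a,\beta}2^{-\beta},
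\]
where not all $m_{i,a,\beta}$ vanish. We have $|\xi_{i,a}|\leq x$.

Suppose that one of the integers $m_{i,a,\beta}$ is nonzero for a given $(i,a)$. The blocks are separated, so the highest block with a nonzero term determines the $2$-adic valuation of $\xi_{i,a}$. In particular $\xi_{i,a}\neq0$, and therefore
\begin{equation}\label{eq:xi1}
|\xi_{i,a}|\geq x^{-\zeta_{i,a}+\delta_0/2}.
\end{equation}
In the polynomial case we obtain, more precisely, that
\begin{equation}\label{eq:xi2}
\text{the exact denominator of $\xi_{i,a}$ lies in }[x^{\delta_0/2},x^{\zeta_{i,a}-\delta_0/2}].
\end{equation}

Fix such a term and put $z=z(y)$. By Taylor's formula and the choice of $d$, the phase $\sum\xi_{i,a}c_{i,a}(n-qz,q)$ is, up to $O(1/x)$, a polynomial in $q$ of degree at most $d$. Let $a$ be minimal such that some $\xi_{i,a}$ is nonzero. The coefficient of $q^a$ is then
\[
\psi(n)=\frac1{a!}\sum_i\xi_{i,a}\phi_i^{(a)}(n).
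\]
Suppose that the mean value of the term over $q\in\cQ$ exceeds $x^{-2\delta_1}$ in absolute value. We detect $\cQ$ by additive characters and apply Lemma~\ref{lem:weyl}(i). This gives
\begin{equation}\label{eq:major}
\norm{r\psi(n)}\leq x^{C'\delta_1}Q^{-a}\qquad\text{for some }1\leq r\leq x^{C'\delta_1},
\end{equation}
where $C'\geq2$ depends only on $d$.

Let $\beta_0=\min(\delta_0/6,\vartheta/2)$, and assume that $C'\delta_1<\beta_0$. By \eqref{eq:xi1} and \eqref{eq:xi2}, Lemma~\ref{lem:far} applies to $r\psi$ with the parameter $\beta_0$ and with $B\geq x^{\delta_0/3}Q^{-a}$. In the polynomial case we use here that the $\phi_i$ have distinct degrees. Hence
\[
\norm{r\psi(n)}>x^{-\beta_0}\min(1,B)\geq x^{\beta_0}Q^{-a}
\]
for all but $O(x^{1-\beta'})$ integers $n\sim x$, where $\beta'$ does not depend on $\varepsilon$. We choose $\delta_1<(1-\vartheta)/4$ with $C'\delta_1<\min(\beta_0,\beta'/2)$. Then \eqref{eq:major} holds for only $O(x^{1-2\delta_1})$ values of $n$. Each nonconstant term thus contributes $O(x^{-2\delta_1})$ to the left side of (i). As there are at most $x^{\delta_1}$ terms, (i) follows.

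\subsection{Proof of (ii)}
For each factor $\Phi$ and for $n\leq3x$ we have
\[
\tau(\Phi(n))=\prod_\ell(-1)^{\floor{\Phi(n)/2^\ell}},
\]
where $\ell$ runs through the $O(\nu)$ indices with $1\leq2^\ell\leq\Phi(3x)$. Let $\cE$ be the set of $n\in(x,3x]$ such that $\norm{\Phi(n)/2^\ell}\leq x^{-\eta}$ for some $\Phi$ and some such $\ell$. In the polynomial case we include only the indices with $2^\ell\geq x^\eta$. Lemma~\ref{lem:far}, with $\beta=\eta/2$, shows that $|\cE|\ll x^{1-\eta'}$ for some $\eta'>0$.

Let $n'=n+qz(y)\notin\cE$. Let $v$ be a real number, and an integer in the polynomial case. Then
\begin{equation}\label{eq:stable}
\bigl\lVert(\Phi(n')-v)/2^{\ell+1}\bigr\rVert\leq x^{-2\eta}\quad\Longrightarrow\quad\floor{\Phi(n')/2^\ell}\equiv\floor{v/2^\ell}\bmod2.
\end{equation}
This follows from the definition of $\cE$, except when $f$ is a polynomial and $2^\ell<x^\eta$. In that case the hypothesis forces $\Phi(n')\equiv v\bmod2^{\ell+1}$.

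By Taylor's formula, $\Phi(n')-\Phi(n)$ is the sum of an error $O(1/x)$ and of $O(1)$ terms
\begin{equation}\label{eq:terms}
m\,(c_{i,a}-T_{i,a})\,2^{\ell_{j_1}+\cdots+\ell_{j_a}}y_{j_1}\cdots y_{j_a},
\end{equation}
with integers $m$ of size $x^{o(1)}$. For $\Phi=\Phi_*$ there is the further term
\begin{equation}\label{eq:extra}
Tz(y)=2^{\ell_0}(y_1+\cdots+y_k)+\sum_{j\neq j'}2^{\ell_0+\ell_j-\ell_{j'}}y_j.
\end{equation}

Suppose first that $\Phi\neq\Phi_*$. Given $\ell$, choose $j$ with $\ell/\nu-u_j\in G$. If a term \eqref{eq:terms} contains $y_j$, then $(\ell+1-\ell_{j_1}-\cdots-\ell_{j_a})/\nu$ is within $o(1)$ of $G^*$. By \eqref{eq:gap}, this term divided by $2^{\ell+1}$ is within $x^{-\rho+d\eta+o(1)}$ of an integer. So \eqref{eq:stable} shows that the digit of index $\ell$ does not change when $y_j$ is replaced by $0$. Grouping the digits according to $j$, we see that $\tau(\Phi(n'))$ agrees with a cylinder product. This proves (ii), except in the variant.

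It remains to treat $\Phi_*$. Suppose that $|\ell/\nu-u_0|>\rho$. By Lemma~\ref{lem:cover}(iii), and since $\rho$ is small, at most one pair $j\neq j'$ satisfies $|\ell/\nu-(u_0+u_j-u_{j'})|\leq\rho$. By Lemma~\ref{lem:cover}(i), we can choose $j$ with $\ell/\nu-u_j\in G$ that is not the first member of such a pair. Each term of \eqref{eq:extra} containing $y_j$ is then either a multiple of $2^{\ell+1}$ or $O(2^\ell x^{\eta-\rho})$. As before, the digit does not change when $y_j$ is replaced by $0$.

Finally, suppose that $|\ell/\nu-u_0|\leq\rho$. As $\Gamma$ contains the sets $u_0-U^{[a]}$, the bound \eqref{eq:gap} now applies to \emph{all} terms \eqref{eq:terms}. Each term of \eqref{eq:extra} with $j\neq j'$ is again a multiple of $2^{\ell+1}$ or $O(2^\ell x^{\eta-\rho})$. By \eqref{eq:stable}, these digits of $\Phi_*(n')$ agree with those of
\[
\Phi_*(n)+2^{\ell_0}(y_1+\cdots+y_k).
\]
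The digits of index below $\ell_0$ do not depend on $y$. The others give the first factor of \eqref{eq:variant}, with $A=\floor{\Phi_*(n)/2^{\ell_0}}$ and $2^m\asymp x^\rho$. This completes the proof.\qed

\section{Proof of Proposition~\ref{prp:local}}
Suppose first that $g(n)=\tau(an+b)$. Gelfond's estimate~\cite{G68} gives
\[
\sum_{n\in I}\tau(n)\e(n\xi)\ll|I|^{\log3/\log4},
\]
uniformly in $\xi$ and in the interval $I\subseteq\dN$. The claim follows by detecting residue classes with additive characters.

In all other cases we apply the Cauchy--Schwarz inequality and expand the square. The diagonal terms contribute $O(1/H)$. It is therefore enough to show that
\[
\E_{n\sim x}F(n)g(n)g(n+h)=o(1)
\]
for every fixed $h\geq1$ and every fixed periodic function $F$. We use \eqref{eq:cover} for the variant, and take for $\cQ$ the multiples of $q_*$ times the period of $F$. Then $F$ is constant on each box. The inner averages tend to $0$ uniformly by Lemma~\ref{lem:cs}(ii), and the mean value of $\Omega$ is $1+o(1)$.\qed

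\section{Proof of Proposition~\ref{prp:short}}\label{sec:short}
Write $\fS=\fS(\cK;a)$. We may assume that $\cK$ is nonempty and does not cover all residue classes modulo any prime. We have $\fS\leq(\log x)^{O(1)}$.

Part (b) is the fundamental lemma of the sieve~\cite[Theorem~2.5]{HR74}. Indeed, we remove at most $K$ classes modulo each prime $p\leq x^{1/u}$ from an interval of length $M$. The number of integers that remain is as expected, with relative error $O(\exp(-\eta u))$. The primes $p>x^{1/u}$ change the singular series by a factor $1+O(x^{-1/u}\log x)$.

For (a) we compare the primes with a random sifted set, as in the work of Banks, Ford and Tao~\cite{BFT23}. It suffices to treat one interval $\mathcal N=(X,X+x^{1-\delta/2}]$ with $x\leq X\leq2x$. Let $z$ be minimal with $V(z)\leq1/\log X$. By Mertens' theorem, $x^{1/2}\leq z\leq x$, and $V(z)\log X=1+O(1/z)$. Let $\mathbf n$ be a uniformly distributed residue modulo $P=\prod_{p\leq z}p$.

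Let $\cK'\subseteq[0,2x^{\delta/2}]$ be a set of bounded size. The probability that $(\mathbf n+h,P)=1$ for all $h\in\cK'$ is $\fS(\cK')V(z)^{|\cK'|}(1+O(1/z))$. Applying (HL) at both endpoints of $\mathcal N$, we get
\begin{equation}\label{eq:model}
\E_{n\in\mathcal N}\prod_{h\in\cK'}\mathbf1_{n+h\text{ prime}}=\E\prod_{h\in\cK'}\mathbf1_{(\mathbf n+h,P)=1}+O(x^{-\delta/2+o(1)}).
\end{equation}
Define
\[
N(n)=(\log X)^{|\cK|}\,\E_{m<M}\prod_{h\in\cK}\mathbf1_{n+am+h\text{ prime}}.
\]
This differs from the left side of \eqref{eq:short} by $O(x^{-\delta/2+o(1)})$. Define $\mathbf N$ in the same way, with the conditions $(\mathbf n+am+h,P)=1$. By \eqref{eq:model}, for every fixed $j$,
\[
\E_{n\in\mathcal N}(N(n)-\fS)^{2j}=\E(\mathbf N-\fS)^{2j}+O(x^{-\delta/2+o(1)}).
\]
Let $\mathcal A$ be the condition that $(n+h,a)=1$ for all $h\in\cK$. When it fails, the averages $N$ and $\mathbf N$ vanish. Its probabilities for $n$ and for $\mathbf n$ differ by $O(a/|\mathcal N|)$. Subtracting these contributions, we obtain
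\begin{equation}\label{eq:moments}
\E_{n\in\mathcal N}\mathbf1_{\mathcal A}(N(n)-\fS)^{2j}=\E\,\mathbf1_{\mathcal A}(\mathbf N-\fS)^{2j}+O(x^{-\delta/2+o(1)}).
\end{equation}

We bound the right side by the method of Montgomery and Vaughan~\cite{MV86}. For $p\leq z$ with $p\nmid a$, write the indicator function of the residues $b$ with $p\nmid\prod_{h\in\cK}(b+h)$ as its mean value times $1+f_p(b)$. Then $f_p$ has mean zero, and its Fourier coefficients are $O(1/p)$. On $\mathcal A$ we have
\[
\mathbf N=\bigl(1+O(1/z)\bigr)\,\fS\Bigl(1+\sum_{r>1}G_r\Bigr),\qquad G_r=\E_{m<M}\prod_{p\mid r}f_p(\mathbf n+am),
\]
where $r$ runs through the divisors of $P$ coprime to $a$. The number of pairs $m\equiv m'\bmod r$ below $M$ is at most $M^2/r+M$. Hence
\[
\sum_{0<b<r}\bigl|\E_{m<M}\e(bm/r)\bigr|^2\leq r/M,
\]
and Parseval's identity gives
\begin{equation}\label{eq:Gr}
\E|G_r|^2\leq M^{-1}\prod_{p\mid r}(C_2/p)
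\end{equation}
for some $C_2$ depending on $K$.

Consider a product $G_{r_1}\cdots G_{r_{2j}}$, and let $e_p$ be the number of $r_i$ divisible by $p$. The mean value of the product is zero if some $e_p$ equals $1$. For $e\geq2$ functions on $\dZ/p\dZ$, the mean of the absolute value of their product is at most $p^{e/2-1}$ times the product of their $L^2$ norms. We apply this to one prime after another and insert \eqref{eq:Gr}. This yields
\[
|\E\,G_{r_1}\cdots G_{r_{2j}}|\leq M^{-j}\prod_{p:\,e_p\geq2}\frac{C_2^{e_p/2}}p.
\]
Summing over $r_1,\ldots,r_{2j}$, we find that
\[
\E\Bigl(\sum_{r>1}G_r\Bigr)^{2j}\leq M^{-j}\prod_{p\leq z}\bigl(1+O(1/p)\bigr)\leq M^{-j}(\log x)^{O(1)}.
\]
Choose $j\geq1/\eta$. Then \eqref{eq:moments} is $O(x^{-\delta/2+o(1)})$. By Markov's inequality, only a proportion $O(x^{-\delta/3})$ of the $n\in\mathcal N$ satisfy both $\mathcal A$ and $|N(n)-\fS|>1/\log x$. This proves (a).\qed

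\end{document}
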